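# An elementary solution of Haagerup's problem on maps from $\ell^\infty_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okayasu recently proved that a von Neumann algebra $N$ is injective if the decomposable and completely bounded norms agree on all linear maps $\ell^\infty_3\to N$. The two known proofs rest either on Connes' classification of injective factors or on the solution of the generator problem. We give a short proof from textbook facts that uses neither. The point is that one almost commuting projection is enough to replace four operators by three.

## 1. Introduction

Let $N$ be a von Neumann algebra and $T:\ell^\infty_3\to N$ a linear map. The norm $\|T\|_{\rm dec}$ is the infimum of $\max(\|S_1\|,\|S_2\|)$ over all completely positive maps $S_1,S_2:\ell^\infty_3\to N$ such that

$$x\mapsto\begin{pmatrix}S_1(x)&T(x)\\ T(x^*)^*&S_2(x)\end{pmatrix}$$

is completely positive. We say that $N$ satisfies **(H3)** if $\|T\|_{\rm dec}=\|T\|_{\rm cb}$ for every such $T$. Recall that $N\subseteq B(H)$ is *injective* if it is the range of a norm one projection on $B(H)$.

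Injective algebras satisfy (H3), by theorems of Wittstock and Paulsen (see [H85]). Haagerup [H85, Problem 3.8] asked for the converse.

**Theorem** (Okayasu [Ok]). *Every von Neumann algebra satisfying (H3) is injective.*

### Previous results

Haagerup [H85] proved injectivity when the two norms agree on maps from $\ell^\infty_n$ for all $n$. Junge and Le Merdy [JL] proved it when every $M_k(N)$ satisfies (H3). Pisier [P19, Remark 10.5] deduced it from (H3) when $N$ has a cyclic vector and $N'$ is generated by two unitaries.

The only proofs of the full theorem that we know are the two in [Ok]. Both reduce it to Pisier's case by means of a deep single generation theorem.

1. The main proof is an induction on the number of generators. Each step uses the single generation of injective algebras with separable predual. That fact is obtained from Connes' uniqueness theorem for the injective II$_1$ factor [C], direct integral theory, and generator theorems of Willig, Pearcy, Wogen and Suzuki–Saitô. The proof also quotes [JL] and a result of Effros and Lance.
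2. The second proof is shorter on the page. It uses modular theory and quotes the recently announced solution of the generator problem [OA], which contains the difficulty.

### What is new

We prove the theorem in full generality with **no classification theorem, no hyperfiniteness and no single generation theorem**. We also use no direct integrals, modular theory or separability reduction, and none of the results listed above is assumed.

We keep Okayasu's idea of an induction on the number of generators inside a corner. Two observations make it elementary.

- The property to be propagated passes to limits. So we never need exact generators for a given algebra.
- To lower the number of generators, it suffices to find one projection $p\sim 1-p$ that almost commutes with four given operators. Such a projection can be extracted directly from (H3).

### Tools

We write ucp for unital completely positive. Beyond basic functional analysis and the elementary theory of operator algebras, we use the following standard facts.

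**(T1)** *Arveson's extension theorem and multiplicative domains* [Pa]. A unital complete contraction from a unital subspace of a unital $C^*$-algebra $A$ into $B(H)$ extends to a ucp map on $A$. If $\Theta$ is ucp and both $u$ and $\Theta(u)$ are unitary, then $\Theta(ux)=\Theta(u)\Theta(x)$ and $\Theta(xu)=\Theta(x)\Theta(u)$ for all $x$.

**(T2)** *The Powers–Størmer inequality* [H75, Lemma 2.10]. For $h,k\ge0$ in a tracial von Neumann algebra, $\|h^{1/2}-k^{1/2}\|_2^2\le\|h-k\|_1$.

**(T3)** *Type decomposition and comparison of projections* [T, Chapter V]. In particular, a finite algebra has a normal centre-valued trace $\operatorname{ctr}$. For projections, $\operatorname{ctr}(e\vee f)\le \operatorname{ctr}(e)+\operatorname{ctr}(f)$, and $e\sim f$ if and only if $\operatorname{ctr}(e)=\operatorname{ctr}(f)$. In type II$_1$, the unit is a sum of $L$ equivalent projections for every $L\ge1$.

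**(T4)** Abelian von Neumann algebras are injective. Injectivity is preserved by isomorphisms, matrix amplifications and direct products.

## 2. Good sets

Let $Q\subseteq B(H)$ be a von Neumann algebra. Let $\mathcal K$ be the set of ucp maps $B(H)\to B(H)$ that fix $Q$ pointwise. It is compact for pointwise weak operator convergence. By (T1), its elements are $Q$-bimodule maps.

Call a subset or tuple $F$ of $Q'$ **good** if the range of some $\Phi\in\mathcal K$ commutes with $F$. We need three properties.

**(G1)** *If $F$ is good, so is the unital von Neumann algebra $W^*(F)$ that it generates.* Indeed, the range of $\Phi$ is self-adjoint, so its commutant is a von Neumann algebra.

**(G2)** *If good $m$-tuples $(x_j^{(n)})_{j\le m}$ converge $*$-strongly to $(x_j)_{j\le m}$, then the limit is good.* Indeed, if $\Phi_n$ works for the $n$-th tuple, then for every $X\in B(H)$,
$$[\Phi_n(X),x_j]=[\Phi_n(X),x_j-x_j^{(n)}]\to0$$
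in the weak operator topology. So any cluster point of $(\Phi_n)$ works for the limit.

**(G3)** *If every finite subset of $Q'$ is good, then $Q$ is injective.* Indeed, by compactness some $\Phi\in\mathcal K$ has range in $Q''=Q$.

The hypothesis (H3) enters only through the next lemma. Part (a) is Pisier's argument [P96, P19], with Smith's cyclic vector trick [Sm]. Part (b) is a classical matrix trick, also used in [Ok].

**Lemma 1.** *Suppose that $Q\subseteq B(H)$ is properly infinite or has a cyclic vector $\Omega$.*

*(a) If $Q$ satisfies (H3), then any two unitaries $u_1,u_2\in Q'$ form a good set.*

*(b) If $M_k(Q)$ satisfies (H3), then any $k$ self-adjoint elements $x_1,\dots,x_k\in Q'$ form a good set.*

*Proof.* (a) Let $U_1,U_2$ be the free generators of the full group $C^*$-algebra $C^*(\mathbb F_2)$, and put $U_0=1$, $u_0=1$. On the subspace
$$\mathcal E=\operatorname{span}\{U_0,U_1,U_2\}\otimes Q\ \subseteq\ C^*(\mathbb F_2)\otimes_{\min}B(H)$$
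define a unital $Q$-bimodule map $\theta:\mathcal E\to B(H)$ by $\theta(\sum_j U_j\otimes y_j)=\sum_j u_jy_j$.

We first show that $\theta$ is contractive. Given $w=\sum_jU_j\otimes y_j$, define $T:\ell^\infty_3\to Q$ on the standard basis by $T(\chi_j)=y_j$ for $j=0,1,2$. Then $\|T\|_{\rm cb}$ is the supremum of $\|\sum_j c_j\otimes y_j\|$ over contractive matrices $c_0,c_1,c_2$ of any common size. By convexity we may take the $c_j$ unitary, and after multiplying by $c_0^*$ we may take $c_0=1$. Hence $\|T\|_{\rm cb}\le\|w\|$. For $S_1,S_2$ as in the definition of $\|T\|_{\rm dec}$,
$$\begin{pmatrix}S_1(1)&\theta(w)\\ \theta(w)^*&S_2(1)\end{pmatrix}
=\sum_j\begin{pmatrix}u_j&0\\0&1\end{pmatrix}\begin{pmatrix}S_1(\chi_j)&y_j\\ y_j^*&S_2(\chi_j)\end{pmatrix}\begin{pmatrix}u_j^*&0\\0&1\end{pmatrix}\ge0 .$$
Therefore $\|\theta(w)\|\le\|T\|_{\rm dec}=\|T\|_{\rm cb}\le\|w\|$.

Next, the vectors $a\xi$, with $a\in M_{n,1}(Q)$ and $\xi\in H$ both of norm at most one, are dense in the unit ball of $H^n$. If $Q$ is properly infinite, this holds because some $a\in M_{n,1}(Q)$ is a unitary $H\to H^n$. If $\Omega$ is cyclic, the vectors $c\Omega$ with $c\in M_{n,1}(Q)$ are dense in $H^n$, and we use the polar decomposition $c=a|c|$ with $\xi=|c|\Omega$. For two such vectors $a\xi$, $b\xi'$ and for $w\in M_n(\mathcal E)$,
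$$|\langle\theta_n(w)a\xi,b\xi'\rangle|=|\langle\theta(b^*wa)\xi,\xi'\rangle|\le\|w\| .$$
So $\theta$ is completely contractive.

By (T1), $\theta$ extends to a ucp map $\Theta$ on $C^*(\mathbb F_2)\otimes_{\min}B(H)$. The map $\Phi(X)=\Theta(1\otimes X)$ lies in $\mathcal K$. By (T1) again, its range commutes with the unitaries $\Theta(U_j\otimes1)=u_j$.

(b) Represent $M_k(Q)$ as $P=M_k\otimes Q\otimes1$ on $\mathbb C^k\otimes H\otimes\mathbb C^k$, and let $(\zeta_i)$ be the standard basis of $\mathbb C^k$. Then $P$ is properly infinite or has the cyclic vector $\sum_i\zeta_i\otimes\Omega\otimes\zeta_i$. Its commutant contains the self-adjoint operators
$$d=\sum_j 1\otimes1\otimes j\,e_{jj},\qquad y=\sum_j1\otimes x_j\otimes e_{jj}+\sum_{i\ne j}1\otimes1\otimes e_{ij}.$$
An operator commuting with $d$ has the form $\sum_jY_j\otimes e_{jj}$. If it also commutes with $y$, then the $Y_j$ are all equal and commute with every $1\otimes x_i$. Thus
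$$\{d,y\}'=M_k\otimes\{x_1,\dots,x_k\}'\otimes1 .$$
Apply (a) to $P$ and the Cayley transforms of $d$ and $y$. We get a ucp map $\Psi$ that fixes $P$ and has range in $\{d,y\}'$. Put $V\xi=\zeta_1\otimes\xi\otimes\zeta_1$. Then $\Phi(X)=V^*\Psi(1\otimes X\otimes1)V$ lies in $\mathcal K$, and its range commutes with $x_1,\dots,x_k$. ∎

## 3. Four operators suffice

In this section $Q$ is of type II$_1$, not necessarily a factor, with a faithful normal tracial state $\tau$. It acts on $H=L^2(Q,\tau)\supseteq Q$ by left multiplication. Its commutant consists of the right multiplications $\rho(x)$, $x\in Q$.

We call $F\subseteq Q$ good if $\rho(F)$ is good. Properties (G1) and (G3) carry over, and (G2) applies to bounded sequences that converge in $\|\cdot\|_2$.

**Proposition 2.** *If every $4$-tuple in $Q$ is good, then $Q$ is injective.*

We deduce this from the following lemma, which is proved in Section 4.

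**Lemma 3.** *Suppose that every $4$-tuple in $Q$ is good. For all $x_1,\dots,x_4\in Q$ and $\varepsilon>0$ there is a projection $p\in Q$ with $p\sim1-p$ and $\sum_j\|[p,x_j]\|_2^2\le\varepsilon$.*

The operators $x_j$ are then almost block diagonal, so two of them fit into one $2\times2$ matrix. Filling empty blocks in this way is familiar from work on the single generation of factors with property $\Gamma$ [GP, Sh].

*Proof of Proposition 2.* By (G3) and induction, it suffices to show that if $m\ge4$ and all $m$-tuples are good, then every tuple $(x_1,\dots,x_{m+1})$ is good.

Let $\varepsilon>0$, and take $p$ from Lemma 3 for $x_1,\dots,x_4$. Choose $v\in Q$ with $v^*v=p$ and $vv^*=1-p$. Put
$$s=v+v^*,\qquad D(x)=pxp+(1-p)x(1-p),\qquad y_j=D(x_j)\quad(j\le4).$$
Then $s^2=1$ and $D(y_js)=0$. Also $\|y_j\|\le\|x_j\|$ and $\|x_j-y_j\|_2=\|[p,x_j]\|_2\le\sqrt\varepsilon$.

The tuple
$$(\,v,\ \ y_1+y_2s,\ \ y_3+y_4s,\ \ x_5,\dots,x_{m+1})$$
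has $m$ entries, so it is good. The $*$-algebra it generates contains $p$ and $s$. It therefore contains $y_1=D(y_1+y_2s)$, hence $y_2s$ and $y_2$, and likewise $y_3$ and $y_4$. By (G1), the tuple $(y_1,\dots,y_4,x_5,\dots,x_{m+1})$ is good. Now let $\varepsilon\to0$ and apply (G2). ∎

*Proof of the Theorem.* By (T3), $N$ is a direct product of algebras of the three kinds listed below. Each direct summand $zN$ satisfies (H3), because for a map $T$ with values in $zN$ we may replace $S_i$ by $zS_i$. By (T4), it suffices to treat each kind separately.

- *$N=M_n(A)$ with $A$ abelian.* Then $N$ is injective by (T4).
- *$N$ is properly infinite.* Then $M_k(N)\cong N$ for all $k$. By Lemma 1(b), applied to real and imaginary parts, every finite subset of $N'$ is good. So $N$ is injective by (G3).
- *$N$ is of type II$_1$ with a faithful normal tracial state.* Write $N\cong M_8(Q)$, and let $Q$ act on $L^2(Q,\tau)$, where it has a cyclic vector. By Lemma 1(b), applied to eight real and imaginary parts, every $4$-tuple in $Q$ is good. By Proposition 2, $Q$ is injective, and hence so is $N$. ∎

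## 4. Proof of Lemma 3

We keep the setting of Section 3. We first find small almost commuting projections, and then add them up. The convexity argument below is Day's, and the passage to spectral projections is Connes' version of Namioka's trick. The maximality argument follows the proof of [C, Theorem 2.1]; see also [M]. We give all the details.

**Lemma 4.** *Let $F\subseteq Q$ be a finite good set that commutes with a nonzero projection $q\in Q$. For all $\varepsilon,\delta>0$ there is a nonzero projection $r\le q$ in $Q$ with*
$$\operatorname{ctr}(r)\le\delta\qquad\text{and}\qquad\sum_{x\in F}\|[r,x]\|_2^2\le\varepsilon\,\tau(r).$$

*Proof.* Each element of $F$ is a linear combination of unitaries of $W^*(F)$. So by (G1), after decreasing $\varepsilon$, we may assume that $F$ consists of unitaries. Fix $\eta>0$ with $2|F|\sqrt\eta<\varepsilon$. For a state $\psi$ on $B(H)$, write $\psi^u(X)=\psi(u^*Xu)$.

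*Step 1: an almost invariant state.* Choose $\Phi\in\mathcal K$ whose range commutes with $\rho(F)$. View $q$ as a vector in $H$, and define a state by $\varphi(X)=\langle\Phi(X)q,q\rangle/\tau(q)$. For $u\in F$ we have $uq=\rho(u)q$, so
$$\langle\Phi(u^*Xu)q,q\rangle=\langle\Phi(X)\rho(u)q,\rho(u)q\rangle=\langle\Phi(X)q,q\rangle .$$
Thus $\varphi^u=\varphi$.

The states of the form
$$\psi=\sum_{i=1}^n\langle\,\cdot\;a_i,a_i\rangle,\qquad n\ge1,\quad a_i\in qQ,$$
make up a convex set. Since $\varphi(q)=1$ and $qQ$ is dense in $qH$, the Hahn–Banach theorem shows that $\varphi$ is a weak$^*$ limit of a net of such states. Along this net, $(\psi^u-\psi)_{u\in F}$ tends weakly to $0$ in $(B(H)_*)^F$. A convex set has the same weak and norm closure, so some $\psi$ of this form satisfies
$$\sum_{u\in F}\|\psi^u-\psi\|<\eta .$$

*Step 2: an almost invariant element with small support.* Write $1=e_1+\dots+e_L$ with equivalent projections $e_l\in Q$, where $L\ge n/\delta$. Put
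$$h_l=\sum_{i=1}^na_ie_la_i^*\in Q_+ .$$
Then $\sum_l\tau(h_l)=1$. The support of $h_l$ is the join of the $n$ range projections of the $a_ie_l$. Each of these lies under $q$ and is subequivalent to $e_l$. So the support of $h_l$ lies under $q$ and has centre-valued trace at most $n/L\le\delta$.

For contractions $c_1,\dots,c_L\in Q$, the operator $X=\sum_lc_l\rho(e_l)$ is a contraction, because the $\rho(e_l)$ are orthogonal projections commuting with $Q$. Moreover,
$$(\psi^u-\psi)(X)=\sum_l\tau\big(c_l(uh_lu^*-h_l)\big).$$
Taking the supremum over the $c_l$ gives $\sum_l\|uh_lu^*-h_l\|_1\le\|\psi^u-\psi\|$. Summing over $u$ and using $\sum_l\tau(h_l)=1$, we find that some $h=h_l$ satisfies
$$\sum_{u\in F}\|uhu^*-h\|_1<\eta\,\tau(h).\tag{1}$$

*Step 3: a spectral projection.* Round the spectrum of $h$ down to multiples of a sufficiently small number. This preserves the strict inequality (1) and does not enlarge the support. After rescaling, we may therefore assume that $\tau(h)=1$ and $h=\sum_i\lambda_if_i$, where $\lambda_i\ge0$ and the $f_i$ are finitely many projections with sum $1$.

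For $t>0$ let $r_t=\sum_{\lambda_i>t}f_i$. Then $\int_0^\infty\tau(r_t)\,dt=\tau(h)=1$. For $u\in F$, the elements $f_iuf_j$ are orthogonal in $H$. So the Cauchy–Schwarz inequality, (T2) and (1) give
$$\begin{aligned}
\int_0^\infty\|[r_t,u]\|_2^2\,dt&=\sum_{i,j}|\lambda_i-\lambda_j|\,\|f_iuf_j\|_2^2\\
&\le\|h^{1/2}u-uh^{1/2}\|_2\;\|h^{1/2}u+uh^{1/2}\|_2\\
&\le2\,\|h-uhu^*\|_1^{1/2}\le2\sqrt\eta .
\end{aligned}$$
Since $2|F|\sqrt\eta<\varepsilon$, some $t>0$ satisfies $\sum_{u\in F}\|[r_t,u]\|_2^2<\varepsilon\,\tau(r_t)$. The projection $r=r_t$ is then nonzero and lies under the support of $h$, so it has all the required properties. ∎

*Proof of Lemma 3.* Consider the projections $p\in Q$ such that
$$\operatorname{ctr}(p)\le\tfrac12\qquad\text{and}\qquad\sum_{j=1}^4\|[p,x_j]\|_2^2\le\varepsilon\,\tau(p).\tag{2}$$
They include $0$, and by normality they are closed under suprema of chains. By Zorn's lemma there is a maximal one, $p$. By (T3), it suffices to show that $\operatorname{ctr}(p)=\frac12$.

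Suppose not. Then there are $\delta>0$ and a nonzero central projection $z$ with $z\operatorname{ctr}(p)\le(\frac12-\delta)z$. The projection $q=z(1-p)$ is nonzero, and the $4$-tuple $(qx_jq)_j$ is good by hypothesis. Lemma 4, applied with $\varepsilon/4$ to allow for repeated entries, gives a nonzero projection $r\le q$ with
$$\operatorname{ctr}(r)\le\delta\qquad\text{and}\qquad\sum_{j=1}^4\|[r,qx_jq]\|_2^2\le\varepsilon\,\tau(r).$$
Since $r\le z$, we have $\operatorname{ctr}(r)\le\delta z$, and so $\operatorname{ctr}(p+r)\le\frac12$.

Put $f=1-p-r$. As $z$ is central and $zf=q-r$, we have $[r,qxq]=rxf-fxr$ for every $x\in Q$. Hence
$$\begin{aligned}
\|[p+r,x]\|_2^2&=\|pxf\|_2^2+\|fxp\|_2^2+\|rxf\|_2^2+\|fxr\|_2^2\\
&\le\|[p,x]\|_2^2+\|[r,qxq]\|_2^2 .
\end{aligned}$$
Summing over $x=x_1,\dots,x_4$ shows that $p+r$ satisfies (2). This contradicts the maximality of $p$. ∎

This completes the proof of the Theorem.

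**Remark.** A reader who is willing to quote Connes' theorem, as [Ok] does, can omit Lemma 3 and all of Section 4 except the formula for $\varphi$. Suppose $(x_1,x_2)$ is good. With $q=1$, the state $\varphi$ extends $\tau$ and is invariant under the unitaries of $W^*(x_1,x_2)$, so this algebra is amenable. By Connes' theorem, amenable tracial von Neumann algebras are approximately finite dimensional (see [AP, Chapter 11]). Thus $(x_1,x_2)$ is a bounded $\|\cdot\|_2$-limit of pairs lying in finite-dimensional, hence singly generated, subalgebras. Then (G1) and (G2) give the induction step of Proposition 2 at once. Section 4 is all that is needed in place of that theorem.
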